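\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremR}{Rudelson's theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Invertibility of random matrices without nets]
{A short proof of Rudelson's invertibility theorem, without nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with i.i.d.\ entries of mean $0$ and variance $1$. We give a short, self-contained proof that its least singular value satisfies $\P(s_n(A)\le t/\sqrt n)\le C(t+n^{-1/2})$. This contains Rudelson's theorem on the norm of the inverse of a subgaussian matrix. The proof uses no nets, no bound on the norm of $A$ and no central limit theorem. Its main step is one translation of the Laplace measure.
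\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\xi$ is a real random variable with $\E\xi=0$ and $\E\xi^2=1$, and $A$ is an $n\times n$ matrix whose entries are independent copies of $\xi$. We write
\[
 s_n(A)=\min_{\|x\|_2=1}\|Ax\|_2 ,
\]
so that $s_n(A)=1/\|A^{-1}\|$ when $A$ is invertible. The first polynomial lower bound on $s_n(A)$ for general subgaussian entries was \cite[Theorem~1.1]{R}.

\begin{theoremR}
Suppose that $\P(|\xi|>s)\le Ke^{-s^2/K}$ for all $s>0$. There are constants $c_1,C_1$, depending only on $K$, such that for large $n$ and every $\varepsilon>c_1/\sqrt n$,
\[
 \P\Big(s_n(A)<\frac{\varepsilon}{C_1n^{3/2}}\Big)<\varepsilon .
\]
\end{theoremR}

We prove the following stronger statement from first principles.

\begin{theorem}
There is a constant $C$, depending only on the law of $\xi$, such that
\begin{equation}\label{main}
 \P\Big(s_n(A)\le \frac{t}{\sqrt n}\Big)\le C\Big(t+\frac1{\sqrt n}\Big)
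 \qquad\text{for all } n\ge1 \text{ and } t\ge0 .
\end{equation}
If $\E|\xi|^3\le\mu$, then $C$ can be taken to depend only on $\mu$.
\end{theorem}

To deduce Rudelson's theorem, note that its hypothesis bounds $\E|\xi|^3$ in terms of $K$. Take $c_1=C_1=4C$ and $t=\varepsilon/C_1$. Then, for every $n\ge1$ and every $\varepsilon>c_1/\sqrt n$,
\[
 \P\Big(s_n(A)<\frac{\varepsilon}{C_1n^{3/2}}\Big)
 \le\P\Big(s_n(A)\le\frac{\varepsilon}{C_1\sqrt n}\Big)<\frac\varepsilon2 .
\]
This also gives the more precise bound $\varepsilon/2+4e^{-cn}$ stated in \cite{R}.

\subsection*{Previous work}
Rudelson's proof uses Hal\'asz's method, a classification of vectors by the profile of their coordinates, and several nets. Rudelson and Vershynin \cite{RV} found the correct scale $n^{-1/2}$. For subgaussian entries they bounded the left side of \eqref{main} by $Ct+e^{-cn}$, using inverse Littlewood--Offord theory. Rebrova and Tikhomirov \cite{RT} extended this to entries of finite variance, and Livshyts \cite{L} to more general models. Both extensions construct refined nets. Sah, Sahasrabudhe and Sawhney \cite{SSS} obtained $(1+o(1))t+e^{-cn}$ for subgaussian entries, and a recent preprint of He and Cheng \cite{HC} gives $t+e^{-cn}$ for random signs. Tikhomirov \cite{T} gave an argument without nets, but it assumes bounded densities and so does not cover Rudelson's theorem.

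The simplest earlier proof of Rudelson's theorem that we know is the ``soft'' argument of \cite[Sections~2--3]{RV}, which gives \eqref{main} for subgaussian entries. It has three parts.
\begin{enumerate}
\item[(a)] \emph{Almost-null vectors have many large coordinates.} The Khinchin and Paley--Zygmund inequalities and a tensorization lemma bound $\|Ax\|_2$ from below for fixed $x$. A net and the estimate $\|A\|=O(\sqrt n)$, itself proved with nets, extend this to tall submatrices. A union bound over supports and a second approximation extend it to all vectors close to sparse ones.
\item[(b)] \emph{Such vectors satisfy a small ball estimate.} This is deduced from the Berry--Esseen theorem.
\item[(c)] \emph{A short average over the rows} finishes the proof \cite[Lemma~3.5]{RV}.
\end{enumerate}

\subsection*{What is new}
The bound \eqref{main} is known; our contribution is the proof. We keep step (c). The main novelty is Lemma~\ref{lem:key}, which replaces the nets, the norm estimate, the union bound over supports and both approximations in (a) by one change of variables in an integral. Its only input is the elementary Lemma~\ref{lem:p}. In (b), a covariance computation takes the place of the Berry--Esseen theorem.

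Section~\ref{sec:proof} is the entire proof. It uses only Taylor's formula, Fubini's theorem, and the inequalities of Markov, Jensen and Cauchy--Schwarz. Since $\|A\|$ never appears, entries with only two moments need no extra work. We do not recover the term $e^{-cn}$ of \cite{RV} in place of $n^{-1/2}$; Rudelson's theorem does not require it.

\subsection*{Sources of the ideas}
Averaging over perturbations of a vector, instead of using a net, is the idea of the PAC-Bayesian method. Audibert and Catoni \cite{AC} and Oliveira \cite{O} apply it, with Gaussian perturbations, to sample covariance matrices. The random rounding in \cite{L} likewise exploits the fact that a random perturbation is controlled by second moments. Lemma~\ref{lem:key} is a statement of Kashin type, and its proof is related in spirit to Szarek's volume argument \cite{Sz}. Lemma~\ref{lem:ball} is a case of the Kolmogorov--Rogozin inequality \cite{Ro}. We prove it with the test function used for concentration inequalities in Stein's method \cite[Chapter~3]{CGS}.

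\section{The proof}\label{sec:proof}

Let $R_1,\dots,R_n$ be the rows of $A$, and let $X=(\xi_1,\dots,\xi_n)$ have the law of a row. Put
\[
 \psi(s)=\min(|s|,1).
\]
This function is even and subadditive.

\begin{lemma}\label{lem:p}
There is $p\in(0,1)$, depending only on the law of $\xi$, such that
\[
 \E\,\psi(\ip Xy-z)\ge p\qquad\text{whenever } \|y\|_2\ge1 \text{ and } z\in\R .
\]
If $\E|\xi|^3\le\mu$, then $p$ can be taken to depend only on $\mu$.
\end{lemma}

\begin{proof}
Since $\varphi(u)=\E e^{iu\xi}=1-u^2/2+o(u^2)$, there is $b\in(0,1]$ such that $|\varphi(u)|\le e^{-u^2/4}$ for $|u|\le b$. If $\E|\xi|^3\le\mu$, the error term is at most $\mu|u|^3/6$ in modulus, and $b=1/\mu$ works. Let $\theta=b/\|y\|_2\le1$. Then $2\psi(s)\ge1-\cos(\theta s)$ for all $s$, so
\[
 2\,\E\,\psi(\ip Xy-z)\ \ge\ 1-\prod_{j=1}^n|\varphi(\theta y_j)|
 \ \ge\ 1-e^{-b^2/4}=:2p. \qedhere
\]
\end{proof}

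Fix $\delta=p^2/200$. Call a unit vector \emph{spread} if at least $\delta^2n$ of its coordinates have absolute value at least $\delta/\sqrt n$. Then
\begin{equation}\label{l1}
 \|x\|_1\le2\delta\sqrt n\qquad\text{for every unit vector $x$ that is not spread.}
\end{equation}
Indeed, the coordinates with $|x_j|<\delta/\sqrt n$ contribute at most $\delta\sqrt n$, and by Cauchy--Schwarz so do the remaining ones.

\subsection*{Almost-null vectors are spread}
We measure the size of $Ax$ by the even, subadditive function
\[
 F_A(x)=\sum_{i=1}^n\psi(\ip{R_i}{x}).
\]
The idea is that one unit vector $x$ with $F_A(x)$ small produces a whole cloud of vectors $x+y$ with $F_A$ small. If $\|x\|_1$ is small too, this cloud has more Laplace measure than Lemma~\ref{lem:p} allows.

\begin{lemma}\label{lem:key}
Outside an event of probability at most $3e^{-pn/16}$, every unit vector $x$ with $F_A(x)\le1$ is spread.
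\end{lemma}

\begin{proof}
Write $F=F_A$ and $\lambda=12\sqrt n/p$. Let $\nu$ be the Laplace probability measure on $\R^n$, with density $(\lambda/2)^ne^{-\lambda\|y\|_1}$. Consider the random variables
\[
 U=\int_{\|y\|_2\ge1}e^{-F(y)}\,d\nu(y),\qquad
 V=\exp\Big(\int F(y)\,d\nu(y)\Big).
\]

\emph{The product $UV$ is usually small.} Since $e^{-u}\le1-u/2$ on $[0,1]$ and the rows are independent, Lemma~\ref{lem:p} gives $\E e^{-F(y)}\le(1-p/2)^n$ for $\|y\|_2\ge1$. Hence $\E U\le e^{-pn/2}$.

Next, $V=\prod_i e^{h_i}$, where the variables $h_i=\int\psi(\ip{R_i}y)\,d\nu(y)\in[0,1]$ are independent and
\[
 \E h_i\le\Big(\int\E\ip{R_i}y^2\,d\nu(y)\Big)^{1/2}
 =\Big(\int\|y\|_2^2\,d\nu(y)\Big)^{1/2}=\frac{\sqrt{2n}}\lambda\le\frac p8 .
\]
Since $e^u\le1+2u$ on $[0,1]$, we get $\E V\le(1+p/4)^n\le e^{pn/4}$. By Cauchy--Schwarz,
\begin{equation}\label{small}
 \E\sqrt{UV}\le e^{-pn/8}.
\end{equation}

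\emph{One bad vector makes $UV$ large.} Let $x$ be any unit vector, and let $H=\{y:\ip xy\ge0\}$. Every point of $x+H$ has Euclidean norm at least $1$. Therefore
\begin{equation}\label{shift}
 U\ \ge\ \int_{x+H}e^{-F}\,d\nu
 \ \ge\ e^{-F(x)-\lambda\|x\|_1}\int_He^{-F}\,d\nu
 \ \ge\ \frac{e^{-F(x)-\lambda\|x\|_1}}{2V}.
\end{equation}
The second inequality comes from the substitution $y\mapsto x+y$ and the subadditivity of $F+\lambda\|\cdot\|_1$. For the third, the symmetry $y\mapsto-y$ gives $\int_He^{-F}d\nu=\frac12\int e^{-F}d\nu$, and Jensen's inequality gives $\int e^{-F}d\nu\ge1/V$.

Suppose that some unit vector $x$ with $F(x)\le1$ is not spread. By \eqref{l1}, we have $\lambda\|x\|_1\le24\delta n/p\le pn/8$. Then \eqref{shift} gives $UV\ge e^{-pn/8}/(2e)$, and so $\sqrt{UV}\ge\frac13e^{-pn/16}$. This last event does not involve $x$. By \eqref{small} and Markov's inequality, its probability is at most $3e^{-pn/16}$.
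\end{proof}

\subsection*{A small ball estimate}

\begin{lemma}\label{lem:ball}
If $v$ is a fixed spread vector and $r\ge0$, then
\[
 \P(|\ip Xv|\le r)\le\frac{2}{p^2\delta^2}\Big(r+\frac1{\sqrt n}\Big).
\]
\end{lemma}

\begin{proof}
Put $S=\ip Xv$, $a=\delta/\sqrt n$ and $J=\{j:|v_j|\ge a\}$. Let $f(s)$ be the point of $[-r-a,r+a]$ nearest to $s$. Let $\xi'$ be a copy of $\xi$ independent of $X$. For $j\in J$, let $\sigma_j$ be the sign of $v_j$, and let $S_j$ be the sum $S$ with $\xi_j$ replaced by $\xi'$. Since $f$ is nondecreasing and $S-S_j=v_j(\xi_j-\xi')$,
\[
 D_j:=\sigma_j(\xi_j-\xi')\big(f(S)-f(S_j)\big)\ge0 .
\]
If $|S|\le r$, then $f$ is the identity on $[S-a,S+a]$, so
\[
 D_j\ge|\xi_j-\xi'|\,\min(|S-S_j|,a)\ge a\,\psi(\xi'-\xi_j)^2 .
\]
Lemma~\ref{lem:p} in dimension one and Jensen's inequality give $\E[\psi(\xi'-\xi_j)^2\mid X]\ge p^2$. Hence
\[
 ap^2\,\P(|S|\le r)\le\E D_j=2\,\E[\sigma_j\xi_jf(S)].
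\]
The equality holds because $(\xi',S_j)$ has the same law as $(\xi_j,S)$, while $\E[\xi_jf(S_j)]=\E[\xi'f(S)]=0$ by independence. Summing over $J$, we obtain
\[
 |J|\,ap^2\,\P(|S|\le r)\le2\,\E\Big[f(S)\sum_{j\in J}\sigma_j\xi_j\Big]\le2(r+a)\sqrt{|J|},
\]
since $|f|\le r+a$ and the sum has second moment $|J|$. Finally, $a\sqrt{|J|}\ge\delta^2$ and $a\le1/\sqrt n$.
\end{proof}

\subsection*{Proof of the Theorem}
We may assume $t\le1$, as our constant $C$ will exceed $1$. For each $i$, choose a unit vector $v^{(i)}$ orthogonal to all the rows $R_j$ with $j\ne i$, as a measurable function of those rows. Then $v^{(i)}$ is independent of $R_i$, and
\begin{equation}\label{normal}
 Av^{(i)}=\ip{R_i}{v^{(i)}}\,e_i .
\end{equation}
Let $N$ be the number of indices $i$ such that $v^{(i)}$ is spread and $|\ip{R_i}{v^{(i)}}|\le t/\delta$. Lemma~\ref{lem:ball}, applied conditionally on $v^{(i)}$ for each $i$, gives
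\[
 \E N\le\frac{2n}{p^2\delta^2}\Big(\frac t\delta+\frac1{\sqrt n}\Big).
\]

Now suppose that $s_n(A)\le t/\sqrt n$ and that the conclusion of Lemma~\ref{lem:key} holds for both $A$ and $A^T$. By \eqref{normal}, $F_A(v^{(i)})\le1$, so every $v^{(i)}$ is spread. Since $s_n(A^T)=s_n(A)$, there is a unit vector $x$ with $\|A^Tx\|_2\le t/\sqrt n$. It is spread as well, because $F_{A^T}(x)\le\|A^Tx\|_1\le t\le1$. By \eqref{normal} again,
\[
 |x_i|\,|\ip{R_i}{v^{(i)}}|=|\ip{x}{Av^{(i)}}|=|\ip{A^Tx}{v^{(i)}}|\le\frac t{\sqrt n}.
\]
So $N$ counts every $i$ with $|x_i|\ge\delta/\sqrt n$, and hence $N\ge\delta^2n$. Lemma~\ref{lem:key} and Markov's inequality now yield
\[
 \P\Big(s_n(A)\le\frac t{\sqrt n}\Big)
 \le6e^{-pn/16}+\frac{\E N}{\delta^2n}
 \le\frac{96}{p\sqrt n}+\frac{2}{p^2\delta^4}\Big(\frac t\delta+\frac1{\sqrt n}\Big).
\]
This proves \eqref{main} with $C=2p^{-2}\delta^{-5}$, which depends only on $p$. \qed

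\begin{thebibliography}{99}

\bibitem{AC} J.-Y. Audibert and O. Catoni, \emph{Robust linear least squares regression}, Ann. Statist. 39 (2011), 2766--2794.

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.

\bibitem{HC} H. He and G. Cheng, \emph{The smallest singular value of a random sign matrix: the Spielman--Teng conjecture}, preprint (2026), arXiv:2611.32090.

\bibitem{L} G. V. Livshyts, \emph{The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding}, J. Anal. Math. 145 (2021), 257--306; arXiv:1811.07038.

\bibitem{O} R. I. Oliveira, \emph{The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties}, arXiv:1312.2903.

\bibitem{RT} E. Rebrova and K. Tikhomirov, \emph{Coverings of random ellipsoids, and invertibility of matrices with i.i.d.\ heavy-tailed entries}, Israel J. Math. 227 (2018), 507--544; arXiv:1508.06690.

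\bibitem{Ro} B. A. Rogozin, \emph{An estimate for concentration functions}, Theory Probab. Appl. 6 (1961), 94--97.

\bibitem{R} M. Rudelson, \emph{Invertibility of random matrices: norm of the inverse}, Ann. of Math. 168 (2008), 575--600; arXiv:math/0507024.

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. 218 (2008), 600--633; arXiv:math/0703503.

\bibitem{SSS} A. Sah, J. Sahasrabudhe and M. Sawhney, \emph{On the Spielman--Teng conjecture}, Geom. Funct. Anal. 35 (2025); arXiv:2405.20308.

\bibitem{Sz} S. J. Szarek, \emph{On Kashin's almost Euclidean orthogonal decomposition of $\ell^1_n$}, Bull. Acad. Polon. Sci. 26 (1978), 691--694.

\bibitem{T} K. Tikhomirov, \emph{Invertibility via distance for non-centered random matrices with continuous distributions}, Random Structures Algorithms 57 (2020), 526--562; arXiv:1707.09656.

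\end{thebibliography}

\end{document}
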